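# Gauss–Legendre quadrature of nonsmooth functions: the error to all orders, and the sharp rate in $X^s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu (2025) found the leading term of the Gauss–Legendre error for a piecewise analytic integrand with a fixed interior singularity. We give the expansion to every order. It needs no analyticity, allows jumps and unbounded singularities, and is uniform until the singularity is within $O(n^{-2})$ of an endpoint. We also prove a leading-term formula, with optimal remainder exponent, assuming only that the Chebyshev coefficients are $O(m^{-s-1})$. The worst-case error on this class has exact order $n^{-\min(s+1,\,3s+1/2)}$. Hence the conjecture of Xiang and Bornemann is true for $s\ge 1/4$ and false for $s<1/4$.

## 1. Previous results

Let $G_nf=\sum_{j=1}^n w_jf(x_j)$ be the Gauss–Legendre rule, with $x_j=\cos\theta_j$ and $0<\theta_1<\dots<\theta_n<\pi$. Put $R_nf=\int_{-1}^1f-G_nf$. For $b\in(-1,1)$ write
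$$N=n+\tfrac12,\qquad \phi=\arccos b,\qquad \sigma=\sin\phi,\qquad \Lambda=N\sigma .$$
The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to positive constants.

**One interior singularity.** Let $k\ge0$ be an integer, $0<\alpha\le1$ and $s=k+\alpha$. The functions in Liu's class $D_b^{k,\alpha}$ are real and $C^k$. They continue analytically to a neighbourhood of the interval cut along the vertical line through $b$, with $f^{(k+1)}(z)=O(|z-b|^{\alpha-1})$. Let $[f]$ be the right boundary value on the cut minus the left one. For a small fixed $\eta>0$ put
$$L_n(f;\Psi)=2\operatorname{Re}\int_0^\eta\frac{i\,[f](b+iv)}{e^{2nv/\sigma+i\Psi}+1}\,dv .$$
After rescaling the integration variable and adding a negligible tail, Liu's main theorem [1] states that for fixed $b$ and $\Psi=(2n+1)\phi-\pi/2$,
$$R_nf=L_n(f;\Psi)+\begin{cases}O(n^{-2s-1}),&s<1,\\ O(n^{-3}\log n),&s=1,\\ O(n^{-s-2}),&s>1.\end{cases}\tag{1}$$

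Earlier work on rates and leading behaviour for interior singularities is due to Kütz [2], Lubinsky and Rabinowitz [3], and Petras [4]. (I know [2] and [4] only second-hand.) Complete expansions are known for *endpoint* singularities, by Verlinden [5] and Sidi [6]. For the trapezoidal rule they go back to Navot [7]. I know of no complete expansion for the Gauss rule with an interior singularity.

**Arbitrary singularities.** For $s>0$, let $X^s$ be the set of $f=\sum a_mT_m$ with
$$\|f\|_s=\sup_{m\ge1}m^{s+1}|a_m|<\infty .$$
This class contains $D_b^{k,\alpha}$ when $s=k+\alpha$ (see §4). Xiang and Bornemann [8] proved $R_nf=O(n^{-s-1})$ on $X^s$ for $s\ge2$, and conjectured it for all $s>0$. The best bound I know is Xiang's [9]:
$$R_nf=O(n^{-2s})\ \ (s<1),\qquad O(n^{-2}\log n)\ \ (s=1),\qquad O(n^{-s-1})\ \ (s>1).\tag{2}$$

## 2. New results

### 2.1 The expansion to all orders

Let $\mathsf Q_n$ be the Legendre function of the second kind on $(-1,1)$. Set
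$$W(x)=\mathsf Q_n(x)+\tfrac{i\pi}2P_n(x),\qquad S(x)=2(1-x^2)|W(x)|^2 .$$
Define the local spacing $h$ and offset $\tau\in[0,1)$ by
$$h=S(b),\qquad \pi\tau\equiv\arg W(b)\pmod\pi .$$
Lemma 1 below shows that
$$h=\frac{\pi\sigma}N\Big(1-\frac1{8\Lambda^2}+O(\Lambda^{-4})\Big),\qquad \pi\tau\equiv N\phi+\frac\pi4-\frac{\cot\phi}{8N}+O(\Lambda^{-3}).\tag{3}$$

Let $\Phi$ solve $\Phi'=S(b+\Phi)/h$ with $\Phi(0)=0$. Define polynomials $p_l$, of degree at most $l$, by
$$\big(\Phi(t)/t\big)^a\,\Phi'(t)=\sum_{l\ge0}p_l(a)\,t^l .\tag{4}$$
Thus $p_0=1$ and $p_1(a)=(a+2)S'(b)/(2h)$. None of these quantities depends on the integrand.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and write $\chi_t(y)=\chi(y/t)$. Let $\rho=c_0\sigma^2$, where $c_0$ is a small absolute constant chosen in §4. Put $\mathcal D=y\,d/dy$ and
$$\mathcal E[g]=\int_{\mathbb R}g(y)\,dy-h\sum_{y\in h(\tau+\mathbb Z),\ y\ne0}g(y).$$

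**Theorem 1.** *Let $s>-1$, and let $J\ge1$ and $d>2s+2J+2$ be integers. Suppose $f(x)=p(x)+F(x-b)$ on $[-1,1]$, where $p$ is a polynomial of degree less than $2n$, $F(0)=0$, and $F$ is $C^d$ away from $0$ with*
$$|F^{(j)}(y)|\le K|y|^{s-j}\qquad(0\le j\le d,\ y\ne0).\tag{5}$$
*If $\Lambda\ge\Lambda_1$, then*
$$\Big|R_nf-\sum_{l=0}^{J-1}\mathcal E\big[\chi_\rho\,y^l\,p_l(\mathcal D)F\big]\Big|\le CK\,h^{s+1}\Lambda^{-J}.\tag{6}$$
*The $l$-th term is $O(Kh^{s+1}\Lambda^{-l})$ whenever $s+l\ge0$. The constants, including $\Lambda_1$, depend only on $s,J,d,\chi$, locally uniformly in $s$. In particular they do not depend on $b$ or $n$.*

For fixed $b$ the remainder is $O(n^{-s-1-J})$. Every function in Liu's class satisfies (5) for all $d$, so $J$ can then be arbitrarily large.

For power singularities the terms are Hurwitz zeta values. Let $y_\pm^a=|y|^a$ if $\pm y>0$, and $0$ otherwise. Put $\tau_+=\tau$ and $\tau_-=1-\tau$, and read $\zeta(\cdot,0)$ as $\zeta(\cdot,1)$.

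**Corollary 1.** *For $\operatorname{Re}a>-1$ and every $J\ge1$, uniformly for $\Lambda\ge\Lambda_1$,*
$$R_n\big[(x-b)_\pm^a\big]=-\sum_{l<J}(\pm1)^l\,p_l(a)\,h^{a+l+1}\zeta(-a-l,\tau_\pm)+O\big(h^{\operatorname{Re}a+1}\Lambda^{-J}\big).$$
*Differentiating $k$ times in $a$ gives the expansion for $(x-b)_\pm^a\log^k|x-b|$, with an extra factor $|\log h|^k$ in the remainder.*

Already the case $J=1$ sharpens (1).

**Corollary 2.** *Let $f\in D_b^{k,\alpha}$ and $s=k+\alpha$. Define $\Psi^*$ by $e^{i\Psi^*}=-W(b)/\overline{W(b)}$, so that $\Psi^*\equiv\Psi-\frac{\cot\phi}{4N}+O(n^{-3})$ modulo $2\pi$. Then, for every $s>0$,*
$$R_nf=L_n(f;\Psi^*)+O(n^{-s-2}).$$
*For $s<1$ the change of phase is necessary: with $\Psi$, the remainder $O(n^{-2s-1})$ in (1) cannot be improved.*

### 2.2 The whole class $X^s$

Write $m>n$ uniquely as $m=(2n+1)q+r$ with $q\ge1$ and $|r|\le n$. Put
$$\gamma_m=\int_0^\pi\cos\Big(r\theta-\frac{\pi q}2\Big)\sin\theta\,d\theta=
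\begin{cases}(-1)^{q/2}\,\dfrac2{1-r^2},&q,\ r\text{ even},\\[2mm] (-1)^{(q-1)/2}\,\dfrac{\pi r}2,&q\text{ odd},\ r=\pm1,\\[1mm] 0,&\text{otherwise}.\end{cases}$$
These are the aliasing coefficients of Curtis and Rabinowitz [10]. Define
$$\mathcal C_nf=-\sum_{m\ge2n}\gamma_ma_m .$$

**Theorem 2.** *Let $s>0$ and $\kappa=\min(s+2,\ 2s+1,\ 3s+\frac12)$. For all large $n$,*
$$n^{-\kappa}\lesssim\sup_{\|f\|_s\le1}|R_nf-\mathcal C_nf|\lesssim
\begin{cases}n^{-3s-1/2},&0<s<\frac12,\\ n^{-2}\log n,&s=\frac12,\\ n^{-2s-1},&\frac12<s<1,\\ n^{-3}\log^2n,&s=1,\\ n^{-s-2}\log n,&s>1,\end{cases}$$
*with constants depending only on $s$.*

So for $s\ge\frac12$, a leading-term formula with the remainder of (1) holds on all of $X^s$, up to at most one logarithm. Nothing is assumed about the singular set.

**Theorem 3.** *Let $e_n(s)=\sup_{\|f\|_s\le1}|R_nf|$. As $n\to\infty$,*
$$e_n(s)\sim\Big(\pi+\frac{4-\pi}{2^{s+1}}\Big)\frac{\zeta(s+1)}{(2n)^{s+1}}\quad\big(s>\tfrac14\big),\qquad e_n(s)\asymp n^{-3s-1/2}\quad\big(0<s\le\tfrac14\big).$$
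*For each $s>0$ there is a single $f\in X^s$ with $\limsup_n R_nf/e_n(s)=1$. Hence $R_nf=O(n^{-s-1})$ holds for all $f\in X^s$ if and only if $s\ge\frac14$.*

This improves (2) for every $s\le1$. Clenshaw–Curtis quadrature has error $O(n^{-s-1})$ for all $s>0$ [8]. For $s<\frac14$ it therefore beats Gauss quadrature on $X^s$ by a power of $n$.

I do not treat the regime $\Lambda=O(1)$ in Theorem 1, and I do not claim that the logarithms in Theorem 2 are necessary.

### 2.3 Quoted tools

Besides textbook facts, the proofs use two results.

* **DeVore–Scott [11].** If $g\in C^d[-1,1]$ and $1\le d\le n$, then
$$|R_ng|\le C_d\,n^{-d}\int_{-1}^1|g^{(d)}(x)|(1-x^2)^{d/2}\,dx.\tag{7}$$
* **Van der Corput [12, Theorem 5.9].** If $u$ is real and $C^2$, with $|u''|\asymp\lambda>0$ on an interval $I$ of length at least $1$, then
$$\Big|\sum_{j\in I\cap\mathbb Z}e^{iu(j)}\Big|\lesssim|I|\lambda^{1/2}+\lambda^{-1/2}.\tag{8}$$

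## 3. The phase function

Describing Gauss nodes and weights by a nonoscillatory phase is a known idea; see Bremer [13]. We derive the uniform estimates that we need.

**Lemma 1.** *We have $W(\cos\theta)=|W(\cos\theta)|e^{iA(\theta)}\ne0$, where*
$$A(\theta)=N\theta+\tfrac\pi4+\delta(\theta),\qquad|\delta(\theta)|<\tfrac\pi4 .$$

*(a) $A'(\theta)=\pi\sin\theta/S(\cos\theta)$, $A(\theta_j)=j\pi$, and $w_j=S(x_j)\le\pi\sin\theta_j/N$.*

*(b) There is an absolute constant $\Lambda_0$ such that, if $N\sin\theta\ge\Lambda_0$, then $\delta$ extends holomorphically to $|z-\theta|\le\frac18\sin\theta$. On this disc,*
$$\delta(z)=-\frac{\cot z}{8N}+O\big((N\sin\theta)^{-3}\big).$$

*Proof.* Start from the classical formula [14, §7.4]
$$Q_n(\cosh\xi)=\int_\xi^\infty e^{-Nt}(2\cosh t-2\cosh\xi)^{-1/2}dt .$$
Put $t=\xi+u$ and use
$$\cosh(\xi+u)-\cosh\xi=\sinh\xi\,\sinh u\,\big(1+\coth\xi\tanh\tfrac u2\big).$$
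Continue analytically through $\operatorname{Re}\xi>0$ to $\xi=-i\theta$. Since $Q_n(x-i0)=W(x)$, we obtain
$$W(\cos\theta)=\frac{c_N\,e^{i(N\theta+\pi/4)}}{\sqrt{2\sin\theta}}\,H(\cot\theta),\qquad H(c)=\int_0^\infty\big(1+ic\tanh\tfrac u2\big)^{-1/2}d\mu(u).$$
Here $d\mu=c_N^{-1}e^{-Nu}(\sinh u)^{-1/2}du$ is a probability measure, and $c_N\le\sqrt{\pi/N}$.

For real $c$, the integrand of $H$ has modulus at most $1$ and argument in $(-\frac\pi4,\frac\pi4)$. Thus $0<|H|\le1$, and $\delta=\arg H(\cot\theta)$ lies in $(-\frac\pi4,\frac\pi4)$. It also follows that $S(\cos\theta)\le\pi\sin\theta/N$.

(a) The Wronskian identity $(1-x^2)(P_n\mathsf Q_n'-P_n'\mathsf Q_n)=1$ gives the formula for $A'$. So $A$ is increasing, with values in $(0,(n+1)\pi)$. The $n$ zeros of $P_n$ are the points where $A\in\pi\mathbb Z$, and hence $A(\theta_j)=j\pi$. The same identity gives
$$w_j=\frac2{(1-x_j^2)P_n'(x_j)^2}=2(1-x_j^2)\mathsf Q_n(x_j)^2=S(x_j).$$

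(b) On the disc, $|\sin z|\ge\frac34\sin\theta$. So $c=\cot z$ satisfies $|c-\cot\theta|\le1/(2\sin\theta)$. For $0\le v\le1$ this gives
$$v|c-\cot\theta|\le\tfrac12|1\pm iv\cot\theta| .$$
Therefore $|1\pm icv|\ge\frac12$ and $|\arg(1\pm icv)|\le\frac{2\pi}3$, and $H(\pm\cot z)$ is holomorphic on the disc.

Let $m_l=\int\tanh^l(u/2)\,d\mu$. Watson's lemma gives $m_l=O(N^{-l})$ and $m_1=\frac1{4N}+O(N^{-3})$. By Taylor's formula in $v=\tanh(u/2)$,
$$H(\pm c)=1\mp\tfrac i2m_1c-\tfrac38m_2c^2+O\big((N\sin\theta)^{-3}\big).$$
For large $N\sin\theta$, the function $\frac1{2i}\big(\log H(c)-\log H(-c)\big)$ is therefore a holomorphic extension of $\delta$. The quadratic terms cancel, leaving $-m_1c/2+O((N\sin\theta)^{-3})$. ∎

Cauchy's estimate now gives, for $N\sin\theta\ge\Lambda_0$,
$$\delta^{(l)}(\theta)=-\frac{\cot^{(l)}\theta}{8N}+O_l\big((N\sin\theta)^{-3}(\sin\theta)^{-l}\big).\tag{9}$$
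Since $h=\pi\sigma/A'(\phi)$, this proves (3).

## 4. Proof of Theorem 1 and its corollaries

If $k\ge1$, $g\in C_c^k(\mathbb R)$ and $g(0)=0$, the Euler–Maclaurin formula gives
$$|\mathcal E[g]|\lesssim h^k\|g^{(k)}\|_{L^1}.\tag{10}$$

**Lemma 2.** *Let $a\ge0$ and $k>a+1$. Suppose $g$ has compact support, is $C^k$ away from $0$, and satisfies $|g^{(j)}(y)|\le|y|^{a-j}$ for $0\le j\le k$. Then $|\mathcal E[g]|\lesssim h^{a+1}$, uniformly in $\tau$ and in the support.*

*Proof.* Both the integral and the lattice sum in $\mathcal E[\chi_hg]$ are $O(h^{a+1})$. The $k$-th derivative of $(1-\chi_h)g$ is $O(|y|^{a-k})$ and vanishes for $|y|<h/2$. Apply (10) to this second part. ∎

### Proof of Theorem 1

We may take $K=1$, and $p=0$ because $R_np=0$. We take $\Lambda_1$ large; in particular $n\ge d$.

**Step 1: the map $\Phi$.** The inverse of $\Phi$ is
$$Y(t)=\int_0^t\frac{h\,du}{S(b+u)}=\frac h\pi\Big(A(\phi)-A(\arccos(b+t))\Big).\tag{11}$$
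For complex $|t|\le\sigma^2/32$ we have $|1-(b+t)^2|\ge\sigma^2/4$, and hence $|\arccos(b+t)-\phi|\le\sigma/16$. By Lemma 1(b) and Cauchy's estimate, $A'=N(1+O(\Lambda^{-2}))$ at these points.

Thus $\sigma^{-2}Y(\sigma^2t)$ is holomorphic on $|t|\le1/32$ and bounded by an absolute constant. It has value $0$ and derivative $1$ at the origin. By the inverse function theorem there is an absolute $c_0\in(0,\frac1{200})$ such that, with $\rho=c_0\sigma^2$, the function $\Phi$ is holomorphic on $|y|\le4\rho$ and satisfies $|\Phi'-1|\le\frac12$ there.

Put $U(t)=\Phi(t)/t$, so that $|U-1|\le\frac12$. On $|t|\le3\rho$ the $l$-th derivatives of $U$, $\log U$ and $\Phi'$ are $O(\rho^{-l})$. The coefficients of $p_l$ are therefore $O(\rho^{-l})$ as well. Note also that $h/\rho\asymp\Lambda^{-1}$.

**Step 2: the part away from $b$.** Let $y=x-b$. The $d$-th derivative of $(1-\chi_\rho)F$ is $O(|y|^{s-d})$ and is supported in $|y|\ge\rho/2$. On that set, $1-x^2\le\sigma^2+2|y|\lesssim|y|$. By (7), the quadrature error of this part is
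$$\lesssim N^{-d}\int_{\rho/2}^\infty y^{s-d/2}dy\asymp\rho^{s+1}\Lambda^{-d}\asymp h^{s+1}\Lambda^{s+1-d}\le h^{s+1}\Lambda^{-J}.$$

**Step 3: an exact identity near $b$.** Let $g=\chi_\rho F$, extended by zero. It satisfies (5) up to a constant.

By (11) and Lemma 1(a), a point $x$ is a node exactly when $Y(x-b)\in h(\tau+\mathbb Z)$. Its weight is then $S(x)=h\Phi'(Y(x-b))$. Substituting $x=b+\Phi(y)$ in the integral gives
$$R_n[g(\cdot-b)]=\mathcal E\big[(g\circ\Phi)\,\Phi'\big].\tag{12}$$
The function on the right is supported in $[-2\rho,2\rho]$ and is extended by zero.

**Step 4: Taylor expansion.** For real $y\neq0$ and real $|t|\le3\rho$, put $B(y,t)=g(yU(t))\Phi'(t)$. The function in (12) is $B(y,y)$. Moreover $B=0$ for $|y|\ge2\rho$, and
$$|\partial_y^j\partial_t^lB|\lesssim|y|^{s-j}\rho^{-l}\qquad(j+l\le d).$$
We have $\partial_t[g(yU)]=(U'/U)\,(\mathcal Dg)(yU)$. This is the rule for differentiating $U^a$, with $\mathcal D$ in place of $a$. So (4) gives $\partial_t^lB(y,0)/l!=p_l(\mathcal D)g(y)$. Consequently
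$$B(y,y)=\sum_{l<J}y^lp_l(\mathcal D)g(y)+e(y),\qquad e(y)=\frac{y^J}{(J-1)!}\int_0^1(1-u)^{J-1}(\partial_t^JB)(y,uy)\,du .$$
The function $e$ vanishes for $|y|\ge2\rho$, and $|e^{(j)}(y)|\lesssim\rho^{-J}|y|^{s+J-j}$ for $j\le d-J$. Since $s+J>0$ and $d-J>s+J+1$, Lemma 2 gives
$$|\mathcal E[e]|\lesssim\rho^{-J}h^{s+J+1}\asymp h^{s+1}\Lambda^{-J}.$$

**Step 5: moving the cutoff.** For $l<J$, the function
$$y^l\big(p_l(\mathcal D)(\chi_\rho F)-\chi_\rho\,p_l(\mathcal D)F\big)$$
is supported in $\rho/2\le|y|\le\rho$. Its derivative of order $d-J$ is $O(\rho^{s-d+J})$. By (10) it contributes $O(h^{s+1}\Lambda^{s+1+J-d})$, which is $O(h^{s+1}\Lambda^{-J})$.

This proves (6). The bound for the $l$-th term is Lemma 2 with $a=s+l$. ∎

### Proof of Corollary 1

For $F=y_\pm^a$ we have $y^lp_l(\mathcal D)F=(\pm1)^lp_l(a)y_\pm^{a+l}$. It therefore suffices to show that, for $\operatorname{Re}a>-1$ and every $M>0$,
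$$\mathcal E[\chi_\rho y_\pm^a]=-h^{a+1}\big(\zeta(-a,\tau_\pm)+O(\Lambda^{-M})\big).\tag{13}$$

The Mellin transform $\tilde\chi(z)=\int_0^\infty\chi(u)u^{z-1}du$ continues meromorphically. Its only pole is at $0$, with residue $1$, and it decays rapidly in vertical strips. Put $T=\rho/h\asymp\Lambda$. For $t\in[1,2]$, apply Mellin inversion and shift the contour to $\operatorname{Re}z=-M$:
$$\begin{aligned}\sum_{j\ge0}(j+t)^a\chi\Big(\frac{j+t}T\Big)&=\frac1{2\pi i}\int_{\operatorname{Re}z=\operatorname{Re}a+2}\tilde\chi(z)\,T^z\,\zeta(z-a,t)\,dz\\&=\tilde\chi(a+1)T^{a+1}+\zeta(-a,t)+O(T^{-M}).\end{aligned}$$
The estimate is uniform in $t$. For $T\ge2$ it extends to $t\in(0,1]$ with the same error, because $\zeta(-a,t)=t^a+\zeta(-a,t+1)$. The first term on the right equals $\int_0^\infty u^a\chi(u/T)\,du$. This proves (13).

All estimates are locally uniform in $a$, and the remainder in the corollary divided by $h^{a+1}$ is holomorphic in $a$. Cauchy's estimate gives the statement about logarithms. ∎

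### Proof of Corollary 2

Here $b$ is fixed. Let $p$ be the Taylor polynomial of $f$ of degree $k$ at $b$, and let $F(z)=(f-p)(b+z)$. Integrating the bound for $f^{(k+1)}$ gives $|F(z)|\lesssim|z|^s$ on both sides of the cut, with continuous boundary values. Cauchy's estimate then gives (5) for every $d$. By Theorem 1,
$$R_nf=\mathcal E[\chi_\rho F]+O(n^{-s-2}).$$
By (10) we may replace $\chi_\rho F$ by $g=\chi_\eta F$.

For $\omega>0$ write
$$\hat g(\omega)=\int g(y)e^{i\omega y}dy=-\int_{\eta/2}^\eta\chi_\eta'(t)\int_{-t}^tF(y)e^{i\omega y}\,dy\,dt .$$
Apply Cauchy's theorem on the rectangles of height $\eta$ above $[-t,0]$ and $[0,t]$. The top sides contribute $O(e^{-\omega\eta})$. The outer vertical sides carry factors $e^{\pm i\omega t}$, so repeated integration by parts in $t$ bounds their contribution by $O(\omega^{-M})$ for every $M$. The two sides along the cut remain, and so
$$\hat g(\omega)=i\int_0^\eta[f](b+iv)\,e^{-\omega v}dv+O(\omega^{-M}).$$

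Poisson summation gives $\mathcal E[g]=-2\operatorname{Re}\sum_{m\ge1}e^{-2\pi im\tau}\hat g(2\pi m/h)$. Since $[f](b+iv)=O(v^s)$ with $s>0$, we may sum under the integral. Using $e^{2\pi i\tau}=-e^{i\Psi^*}$, we find
$$\mathcal E[g]=2\operatorname{Re}\int_0^\eta\frac{i[f](b+iv)}{e^{\lambda v+i\Psi^*}+1}\,dv+O(n^{-M}),\qquad\lambda=\frac{2\pi}h=\frac{2n}\sigma+O(1).$$
The $\lambda$-derivative of this integral is
$$\lesssim\int_0^\infty \frac{v^{s+1}e^{\lambda v}}{(e^{\lambda v}-1)^{2}}\,dv\lesssim\lambda^{-s-2}.$$
So we may replace $\lambda$ by $2n/\sigma$, which proves the formula.

For the last assertion take $f=|x-b|^s$ with $0<s<1$, $\phi=\pi/6$ and $n\equiv4\pmod6$. Then $N\phi+\frac\pi4\in\pi\mathbb Z$ and $e^{i\Psi}=-1$. By (3), $t=1-\tau\sim\sqrt3/(8\pi n)$. Corollary 1 gives
$$R_nf=-h^{s+1}\big(t^s+2\zeta(-s)\big)+O(n^{-s-2}).$$
On the other hand, $[f](b+iv)=2i\sin(\pi s/2)v^s$. The functional equation of $\zeta$ then gives $L_n(f;\Psi)=-2\zeta(-s)(\pi\sigma/n)^{s+1}$, up to an exponentially small error. Hence $|R_nf-L_n(f;\Psi)|\asymp n^{-2s-1}$ along these $n$. ∎

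The estimate (5) also gives the inclusion $D_b^{k,\alpha}\subset X^s$. Split $\int_0^\pi F(\cos\theta-b)\cos m\theta\,d\theta$ with the cutoff $\chi(m(\theta-\phi))$. The near part is $O(m^{-s-1})$ directly. The far part is $O(m^{-s-1})$ after $d>s+1$ integrations by parts.

## 5. Aliasing errors summed over a block

The bound (2) comes from estimating each $G_nT_m-\gamma_m$ separately. We gain by estimating a whole block in $\ell^1$.

Put
$$j^*=\min(j,n+1-j),\qquad t_j=\frac{(j-\frac14)\pi}N,\qquad v_j=\frac\pi N\sin t_j,\qquad \delta_j=\delta(\theta_j).$$
By Lemma 1,
$$\theta_j=t_j-\frac{\delta_j}N,\qquad\frac{(j-\frac12)\pi}N<\theta_j<\frac{j\pi}N .\tag{14}$$
In particular $N\sin\theta_j\asymp j^*$. We also have
$$|\delta_j|\lesssim\frac1{j^*},\qquad|\delta_{j+1}-\delta_j|\lesssim\frac1{(j^*)^2},\qquad|w_j-v_j|\lesssim\frac1{N^2j^*}.\tag{15}$$
For large $j^*$ these follow from (9), (14) and $w_j=\pi\sin\theta_j/(N+\delta'(\theta_j))$. For bounded $j^*$ they follow from $|\delta|<\pi/4$ and $0<w_j\le\pi\sin\theta_j/N$.

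**Proposition 1.** *With $m=2Nq+r$, and with absolute constants,*
$$\sum_{|r|\le n}|G_nT_m-\gamma_m|\lesssim\begin{cases}(q/N)\log(2N/q),&1\le q\le N,\\ (q/N)^{1/2},&N\le q\le N^2,\\ N^{1/2},&q\ge N^2.\end{cases}$$

*Proof.* Write
$$\begin{aligned}G_nT_m-\gamma_m={}&\sum_j(w_j-v_j)\cos m\theta_j+\Big(\sum_jv_j\cos mt_j-\gamma_m\Big)\\&+\sum_jv_j(\cos m\theta_j-\cos mt_j).\end{aligned}$$

**First term.** By (15), its absolute values sum over $r$ to $O(N^{-1}\log 2N)$. This is within the claimed bound for every $q$.

**Second term.** For an integer $p$ with $|p|\le n+1$, put $u=p\pi/(4N)$, so that $|u|\le\pi/3$. Summing a geometric series gives
$$\beta(p):=\frac\pi N\sum_je^{ipt_j}-\int_0^\pi e^{ip\theta}d\theta=\begin{cases}-\dfrac\pi{2N}\sec u,&p\text{ even},\\[2mm] \dfrac{i\pi}{2N}\Big(\csc u-\dfrac1u\Big),&p\text{ odd}.\end{cases}$$
Both functions of $u$ are smooth on $[-\pi/3,\pi/3]$. Since $r+1$ and $r-1$ have the same parity,
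$$\sum_jv_je^{irt_j}-\int_0^\pi e^{ir\theta}\sin\theta\,d\theta=\frac{\beta(r+1)-\beta(r-1)}{2i}=O(N^{-2}).$$
Now $mt_j\equiv rt_j-\pi q/2\pmod{2\pi}$. So the second term is $O(N^{-2})$, and its sum over $r$ is $O(N^{-1})$.

**Third term.** For a sequence $c$ on $\mathbb Z/(2n+1)\mathbb Z$, let
$$\hat c(r)=\sum_jc_je^{\pi ijr/N}\quad(|r|\le n),\qquad (\nabla c)_j=c_{j+1}-c_j .$$
Parseval's identity gives $\sum|\hat c(r)|^2=2N\|c\|_2^2$ and $\sum r^2|\hat c(r)|^2\lesssim N^3\|\nabla c\|_2^2$. Apply Cauchy–Schwarz separately to $|r|\le N\lambda$ and $|r|>N\lambda$. This gives a discrete form of the Carlson–Beurling inequality:
$$\|\hat c\|_1\lesssim N\big(\lambda^{1/2}\|c\|_2+\lambda^{-1/2}\|\nabla c\|_2\big)\qquad(\lambda\ge1/N).\tag{16}$$

For $z\in[-1,1]$ define
$$c_j(z)=v_j\big(e^{-i(2q+z)\delta_j}-1\big)\qquad(1\le j\le n),$$
and set $c_j(z)=0$ at the other residues. By (14), the third term has modulus at most
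$$\big|\widehat{c(r/N)}(r)\big|\le\big|\widehat{c(0)}(r)\big|+\int_{-1}^1\big|\widehat{\partial_zc(z)}(r)\big|\,dz .$$
It therefore suffices to bound $\|\hat c\|_1$ when $c=c(0)$ or $c=\partial_zc(z)$.

We have $v_j\lesssim j^*/N^2$ and $|v_{j+1}-v_j|\lesssim N^{-2}$. Together with (15), this shows that both sequences satisfy
$$|c_j|\lesssim N^{-2}\min(j^*,q),\qquad|c_{j\pm1}-c_j|\lesssim N^{-2}q/j^*\qquad(1\le j\le n).\tag{17}$$

For $D=1,2,4,\dots$, let $\omega_D$ be the piecewise linear function that equals $1$ at $D$ and vanishes outside $(D/2,2D)$. These functions sum to $1$ on $[1,\infty)$. Put $c^D_j=\omega_D(j^*)c_j$; only $D\le n$ contribute. With $\nu=\min(D,q)$, (17) gives
$$\|c^D\|_2\lesssim N^{-2}D^{1/2}\nu,\qquad\|\nabla c^D\|_2\lesssim N^{-2}D^{-1/2}q .$$
Apply (16) to $c^D$ with $\lambda=q/(D\nu)\ge1/N$, and sum over $D$:
$$\|\hat c\|_1\lesssim\frac1N\sum_{D\le n}\big(q\min(D,q)\big)^{1/2}.$$
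The right side is $\lesssim(q/N)\log(2N/q)$ for $q\le N$, and $\lesssim(q/N)^{1/2}$ for $q\ge N$.

Finally, $|c_j|\lesssim1/N$ for every $q$. Hence $\|\hat c\|_1\le2N\|c\|_2\lesssim N^{1/2}$. ∎

## 6. A lower bound at degree $n^3$

**Proposition 2.** *For all large $n$,*
$$\sum_{n^3\le m<2n^3}|G_nT_m|\gtrsim n^{5/2}.$$

*Proof.* Let $\langle\cdot\rangle$ denote the average over $n^3\le m<2n^3$. Put $g_m=G_nT_m=\sum_jw_j\cos m\theta_j$.

By (14), the numbers $\theta_j+\theta_k$, and the numbers $\theta_j-\theta_k$ with $j\ne k$, are at distance at least $\pi/(2N)$ from $2\pi\mathbb Z$. For any such number $\xi$ we have $\langle\cos m\xi\rangle=O(N^{-2})$. Since $\sum w_j=2$, every index set $E$ satisfies
$$\Big\langle\Big(\sum_{j\in E}w_j\cos m\theta_j\Big)^2\Big\rangle=\frac12\sum_{j\in E}w_j^2+O(N^{-2}).\tag{18}$$
As $\sum w_j^2\ge4/n$, we get $\langle g_m^2\rangle\ge1/n$ for large $n$.

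Split $g_m=U_m+V_m$, where $V_m$ collects the nodes with $\theta_j$ within $\varepsilon$ of $\{0,\pi/2,\pi\}$. There are $O(\varepsilon N+1)$ such nodes, and $w_j\le\pi/N$. By (18) we can fix $\varepsilon>0$ so small that $\langle V_m^2\rangle\le1/(4n)$ for large $n$. Then Cauchy–Schwarz gives
$$|\langle g_mV_m\rangle|\le\tfrac12\langle g_m^2\rangle .$$

The remaining indices form two intervals. On each, $\theta_j=\theta(j)$, where $\theta(t)=A^{-1}(\pi t)$. By (9), on these intervals
$$A'\sim N,\qquad A''(\theta)=-\frac{\cos\theta}{4N\sin^3\theta}+O(N^{-3}).$$
Thus $|\theta''(t)|=\pi^2|A''|/(A')^3\asymp N^{-4}$, and so $|m\theta''(t)|\asymp1/N$. By (8), all partial sums of $e^{im\theta_j}$ over either interval are $O(N^{1/2})$.

By (15), $\max_j w_j+\sum_j|w_{j+1}-w_j|\lesssim1/N$. Summation by parts therefore gives $|U_m|\lesssim N^{-1/2}$, uniformly for $n^3\le m<2n^3$. Hence
$$\frac1{2n}\le\frac12\langle g_m^2\rangle\le\langle g_mU_m\rangle\lesssim N^{-1/2}\langle|g_m|\rangle .$$
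So $\langle|g_m|\rangle\gtrsim n^{-1/2}$, as claimed. ∎

## 7. Proofs of Theorems 2 and 3

The Chebyshev series of $f\in X^s$ converges uniformly. Also $R_nT_m=0$ for $m<2n$, and $|R_nT_m|\le4$ for all $m$. Choosing the signs of the $a_m$ gives
$$e_n(s)=\sum_{m\ge2n}\frac{|R_nT_m|}{m^{s+1}},\qquad\sup_{\|f\|_s\le1}|R_nf-\mathcal C_nf|=\sum_{m\ge2n}\frac{|R_nT_m+\gamma_m|}{m^{s+1}}.\tag{19}$$
We will use $R_nT_m=-G_nT_m+O(m^{-2})$, which holds because $\int_{-1}^1T_m=O(m^{-2})$.

### Theorem 2: the upper bound

In block $q$ we have $m\ge Nq$. By Proposition 1, the second sum in (19) is at most a constant times
$$N^{-s-2}+N^{-s-2}\sum_{q\le N}q^{-s}\log\frac{2N}q+N^{-s-3/2}\sum_{N<q\le N^2}q^{-s-1/2}+N^{-s-1/2}\sum_{q>N^2}q^{-s-1}.$$

* The second term is $O(N^{-2s-1})$ for $s<1$, $O(N^{-3}\log^2N)$ for $s=1$, and $O(N^{-s-2}\log N)$ for $s>1$.
* The third term is $O(N^{-3s-1/2})$ for $s<\frac12$, $O(N^{-2}\log N)$ for $s=\frac12$, and $O(N^{-2s-1})$ for $s>\frac12$.
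* The fourth term is $O(N^{-3s-1/2})$.

Together these give the stated bound.

### Theorem 2: the lower bound

Each of the three exponents comes from a different range of $m$.

**(i) $n^3\le m<2n^3$.** The sum of $|\gamma_m|$ over a block is at most $4$, so its sum over this range is $O(n^2)$. By Proposition 2, this range contributes $\gtrsim n^{5/2}n^{-3s-3}=n^{-3s-1/2}$ to *both* sums in (19).

**(ii) $m=2Nq$ with $q$ even and $N\le q\le2N$.** Here $|\gamma_m|=2$ and $|G_nT_m|=|\sum_jw_j\cos(2q\delta_j)|$. For $\theta_j\in[\pi/6,\pi/4]$ and large $n$, (9) gives
$$|2q\delta_j|=\frac{q\cot\theta_j}{4N}+O(N^{-2})\in\big[\tfrac15,1\big].$$
By (14) and (15), these nodes have total weight $\gtrsim1$. So $|G_nT_m|\le2-c$ for an absolute $c>0$. There are $\asymp N$ such $m$, each of size $\asymp N^2$. They contribute $\gtrsim n^{-2s-1}$.

**(iii) $m=2n$.** Let $\tilde P_n$ be the monic Legendre polynomial. Since $T_{2n}-2^{2n-1}\tilde P_n^2$ has degree less than $2n$,
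$$R_nT_{2n}=2^{2n-1}\int_{-1}^1\tilde P_n^2=\frac{2^{4n}}{(2n+1)\binom{2n}n^2}=\frac\pi2-\frac\pi{8n}+O(n^{-2}).$$
As $\gamma_{2n}=-\pi/2$, this term contributes $\gtrsim n^{-s-2}$. ∎

### Theorem 3

For odd $q$, the sum of $|\gamma_m|$ over block $q$ is $\pi$. For even $q$ it tends to $\sum_{k\in\mathbb Z}2/|1-4k^2|=4$. Dominated convergence in $(q,r)$, using $m\ge Nq$, gives
$$(2n)^{s+1}\sum_{m\ge2n}\frac{|\gamma_m|}{m^{s+1}}\longrightarrow\pi\sum_{q\text{ odd}}q^{-s-1}+4\sum_{q\text{ even}}q^{-s-1}=\Big(\pi+\frac{4-\pi}{2^{s+1}}\Big)\zeta(s+1).$$

If $s>\frac14$, then $\kappa>s+1$, and Theorem 2 gives the asymptotic formula for $e_n(s)$. If $s\le\frac14$, the same limit and Theorem 2 give $e_n(s)\lesssim n^{-3s-1/2}$. Range (i) gives the matching lower bound.

It remains to construct a single extremal function. Choose $n_1<n_2<\cdots$ such that
$$\sum_{m\ge2n_{k+1}}m^{-s-1}\le \frac{e_{n_k}(s)}k .$$
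Put $a_m=m^{-s-1}\operatorname{sgn}(R_{n_k}T_m)$ for $2n_k\le m<2n_{k+1}$, and $a_m=0$ for $m<2n_1$. Then $f=\sum a_mT_m$ has $\|f\|_s\le1$.

The rule $G_{n_k}$ integrates the terms with $m<2n_k$ exactly, and $|R_{n_k}T_m|\le4$ for all $m$. So (19) gives
$$\Big(1-\frac8k\Big)e_{n_k}(s)\le R_{n_k}f\le e_{n_k}(s).$$
Hence $\limsup_nR_nf/e_n(s)=1$. For $s<\frac14$, the sequence $n^{s+1}R_nf$ is therefore unbounded. ∎
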